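\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sn}{|\mathbb{S}^{n-1}|}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}^{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Moser-Trudinger inequality for continuous metrics]{The sharp Moser-Trudinger inequality for continuous Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hang proved the almost sharp Moser-Trudinger inequality on compact manifolds with a continuous metric. We show that the sharp inequality holds for all metrics with a given modulus of continuity exactly when the modulus is Dini, and we find the order of the loss for every other modulus. The same results hold for Adams' inequalities of every order, without any derivative of the metric. For a square Dini metric, the sharp inequality is equivalent to a one-sided bound for an explicit singular integral of the metric. The square Dini condition is optimal for this criterion.
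\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $m,n$ be integers with $1\leq m<n$, and put
\[
p=\frac{n}{m},\qquad q=\frac{n}{n-m},\qquad k=\Big\lfloor \frac m2\Big\rfloor .
\]
We write $\nabla^{m}u=(-\Delta)^{k}u$ for even $m$ and $\nabla^{m}u=\nabla(-\Delta)^{k}u$ for odd $m$, and we denote by $B_R$ the ball $\{|y|<R\}$ of $\mathbb{R}^n$. By the theorems of Moser \cite{M} and Adams \cite{A},
\begin{equation}\label{eq1.1}
\int_{B_{1}}\exp\left(a_{m,n}|u|^{q}\right)dy\leq c(m,n)
\end{equation}
for $u\in W_{0}^{m,p}(B_{1})$ with $\|\nabla^{m}u\|_{p}\leq 1$. The best constant is $a_{m,n}=n\Sn^{-1}\beta_{m}^{-q}$, where
\begin{equation}\label{eq1.2}
\beta_{1}=\frac{1}{\Sn},\qquad \beta_{2j}=\frac{\Gamma(\frac n2-j)}{\pi^{n/2}4^{j}\Gamma(j)},\qquad \beta_{2j+1}=\frac{\beta_{2j}}{2j}\qquad (j\geq 1).
\end{equation}
In particular $a_{1,n}=n\Sn^{1/(n-1)}$.

Now let $(M^{n},g)$ be a compact connected Riemannian manifold without boundary, with measure $\mu$, and let $u_{E}$ be the average of $u$ over $E$. Consider functions with
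\begin{equation}\label{norm}
\|\nabla^{m}u\|_{p}\leq 1,\qquad u_{E}=0\ \text{ for some $E$ with }\mu(E)\geq\delta>0.
\end{equation}
The \emph{sharp inequality of order $m$} is the statement that all of them satisfy
\begin{equation}\label{sharp}
\int_{M}\exp\left(a_{m,n}|u|^{q}\right)d\mu\leq c(\delta).
\end{equation}
For smooth $g$ and $E=M$ it is due to Fontana \cite{F}. Hang \cite[Theorems 1.1, 3.1 and 4.1]{H} obtained the almost sharp version, with any $a<a_{m,n}$ in place of $a_{m,n}$, for continuous metrics if $m=1$ and for $C^{m-1}$ metrics in higher order. He also found a continuous metric for which \eqref{sharp} fails with $m=1$ \cite[Remark 1.2]{H}.

Some sharp results need little smoothness. The abstract theorem of Fontana and Morpurgo \cite{FM} applies to kernels whose distribution function is that of a Riesz kernel up to a relative error $O(\log^{-\gamma})$ with $\gamma>1$. On smooth noncompact manifolds with lower bounds for the Ricci curvature and the injectivity radius, the metric is uniformly controlled only in H\"older norms, and sharp inequalities are given by Li and Lu \cite{LL} for $m=1$ and by Morpurgo and Qin \cite{MQ} for $m=1,2$. Our purpose is to decide which nonsmooth metrics satisfy \eqref{sharp}.

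From now on $M$ is of class $C^{1}$, and $g$ is measurable and comparable to a continuous metric. The Laplacian is defined by the Dirichlet form. Its Green operator $\G$ satisfies $-\Delta\G f=f-f_{M}$ and $(\G f)_{M}=0$. Let $\W$ be the space of functions
\[
u=\text{const}+\G^{k}f,\qquad f_{M}=0,
\]
where $f\in L^{p}$ for even $m$ and $f\in W^{1,p}$ for odd $m$. Then $\nabla^m u$ is $f$ or $\nabla f$. We have $\mathcal{W}^{1}=W^{1,n}(M)$, and $\W$ contains $W^{m,p}(M)$ when $M$ is $C^m$ and $g$ is $C^{m-1}$. In \eqref{norm} we allow all $u\in\W$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Put
\[
W(t)=\int_{e^{-t}}^{1}\frac{\omega(s)}{s}\,ds .
\]
This function is concave and $W(t)=o(t)$ at infinity. The modulus is \emph{Dini} if $W$ is bounded, and \emph{square Dini} if $\int_{0}^{1}\omega(s)^{2}s^{-1}ds<\infty$. Fix finitely many $C^{1}$ charts, each defined near $\overline{B_{2}}$, whose balls $B_{1}$ cover $M$. We write $g\in C^{\omega}$ if $|g(z)-g(z')|\leq c\,\omega(|z-z'|)$ in these charts, where $g$ stands for the matrix $(g_{ij})$. Every continuous metric belongs to some $C^{\omega}$. A weaker assumption, with Euclidean balls and averages, is
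\begin{equation}\label{mo}
o(x,s):=\frac{1}{|B_{s}|}\int_{x+B_{s}}|g-g_{x+B_{s}}|\,dz\leq c\,\omega(s)\qquad (x\in B_{1},\ 0<s\leq 1).
\end{equation}

\begin{theorem}\label{thm1.1}
Let $\omega$ be a modulus and $1\leq m<n$.
\begin{enumerate}
\item If $g$ satisfies \eqref{mo}, there is $b\geq0$ such that \eqref{norm} implies
\begin{equation}\label{loss}
\int_{M}\exp\left(a_{m,n}|u|^{q}-b\,W(|u|^{q})\right)d\mu\leq c(\delta).
\end{equation}
In particular, if $\omega$ is Dini, the sharp inequality \eqref{sharp} holds.
\item If $\omega$ is not Dini, $M$ carries a metric $g\in C^{\omega}$ for which \eqref{loss} fails for all small $b\geq0$. In particular \eqref{sharp} fails.
\end{enumerate}
\end{theorem}

Since $W(t)=o(t)$, part (1) improves the almost sharp inequality for every continuous metric. It also removes the $m-1$ derivatives of $g$ assumed in \cite{H}.

Next we consider an individual continuous metric. For $x\in M$, take one of the charts with $x\in B_1$ and make an affine change of variable so that $x=0$ and $g(0)=I$. The new coordinates $y$ are defined on a ball $B_{R}$ independent of $x$. With $\theta=y/|y|$, let
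\begin{equation}\label{defT}
T(x,r)=\frac{1}{\Sn}\int_{r<|y|<R}\ \sum_{i,j}g_{ij}(y)\,\frac{n\theta_{i}\theta_{j}-\delta_{ij}}{|y|^{n}}\,dy .
\end{equation}

\begin{theorem}\label{thm1.2}
Let $\omega$ be a modulus.
\begin{enumerate}
\item If $\omega$ is square Dini, $g\in C^{\omega}$ and $1\leq m<n$, then the sharp inequality of order $m$ holds if and only if
\begin{equation}\label{crit}
\sup_{x\in M,\ 0<r<R}T(x,r)<\infty .
\end{equation}
In particular it holds either for all orders or for none.
\item If $\omega$ is not square Dini, then in the class $C^{\omega}$ condition \eqref{crit} is neither necessary nor sufficient for the sharp inequality of order $1$. If also $n\geq3$, there is $g\in C^{\omega}$ for which the sharp inequality holds in order $1$ and fails in order $2$.
\end{enumerate}
\end{theorem}

The kernel in \eqref{defT} is the Hessian of the Newton kernel. Formally, then, \eqref{crit} bounds from above the potential of the linearized scalar curvature.

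Both theorems follow from an expansion, with quadratic error, of the largest average that a function of unit energy can have on a small ball (Proposition \ref{prop3.1}). The expansion needs no continuity of $g$. Outside the square Dini class this largest average still decides \eqref{sharp} (Proposition \ref{prop2.1}), but we have no closed formula for it. By Theorem \ref{thm1.2}(2), such a formula would have to depend on the order.

A square Dini condition combined with a singular integral is familiar from other problems. It occurs in the work of Gutlyanskii and Martio \cite{GM} on conformality at a point, and in that of Maz'ya and McOwen \cite{MM} on differentiability of solutions of elliptic equations. For $m=1$ our expansion is close in spirit to modulus estimates for rings, see \cite{BGMV}.

Section \ref{sec2} reduces the inequalities to averages over balls, and Section \ref{sec3} computes these averages. The two theorems are proved in Section \ref{sec4}. Section \ref{sec5} treats Neumann and Navier boundary conditions.

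\section{Averages over small balls}\label{sec2}

Choose a compatible smooth structure on $M$ and a smooth metric $g_{0}$, with distance $d$ and balls $B(x,r)$. Norms, averages and inner products on $M$ still refer to $g$. Constants $c$ may depend on $M,g,g_0,m$, but never on $x$ or $r$.

For $n\geq3$ the kernel $G$ of $\G$ is symmetric, and for some $\gamma\in(0,1)$
\begin{equation}\label{green}
\begin{gathered}
-c\leq G(x,y)\leq c\,d(x,y)^{2-n},\\
|G(x,y)-G(z,y)|\leq c\,d(x,z)^{\gamma}\left(d(x,y)^{2-n-\gamma}+d(z,y)^{2-n-\gamma}\right).
\end{gathered}
\end{equation}
These are the standard De Giorgi-Nash-Moser bounds. They follow by integrating the heat kernel estimates of \cite{S} in time. For $n=2$ we have $k=0$, and $G$ is not used.

Call $F$ \emph{admissible} if $F=f\in L^{p}$ for even $m$, or $F=\nabla f$ with $f\in W^{1,p}$ for odd $m$. There is a scalar or vector kernel $K$ with
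\begin{equation}\label{rep}
\G^{k}(f-f_{M})(x)=\int_{M}K_{x}\cdot F\,d\mu\quad\text{for a.e. }x,
\end{equation}
\begin{equation}\label{kernel}
\begin{gathered}
|K_{x}(y)|\leq c\,d(x,y)^{m-n},\\
|K_{x}(y)-K_{z}(y)|\leq c\,d(x,z)^{\gamma}\left(d(x,y)^{m-n-\gamma}+d(z,y)^{m-n-\gamma}\right).
\end{gathered}
\end{equation}
Indeed, for $m=2$ take $K=G$. For $m=1$, represent $f$ through the gradient of the Green function of $g_{0}$, and subtract the $\mu$-average in $x$. To pass from $m$ to $m+2$, compose on the left with $G$ and use the usual bound for the composition of two Riesz kernels.

For $0<r\leq1$ define
\begin{equation}\label{defL}
\Lambda(x,r)=\sup\left\{|u_{B(x,r)}|^{q}:u\in\W,\ u_{M}=0,\ \|\nabla^{m}u\|_{p}\leq1\right\}.
\end{equation}
By Young's inequality, every $u\in\W$ with $u_{M}=0$ satisfies
\begin{equation}\label{young}
\Lambda(x,r)\geq q\,u_{B(x,r)}-(q-1)\|\nabla^{m}u\|_{p}^{p}.
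\end{equation}
Let $K_{x,r}$ be the average of $K_{z}$ over $z\in B(x,r)$. With $d=d(x,\cdot)$, \eqref{kernel} gives
\begin{equation}\label{Kr}
\begin{gathered}
|K_{x,r}|\leq c\,(r+d)^{m-n},\\
|K_{x}-K_{x,r}|\leq c\,d^{m-n}1_{B(x,r)}+Z_{1},\qquad Z_{1}=c\,r^{\gamma}(r+d)^{m-n-\gamma}.
\end{gathered}
\end{equation}

For odd $m$ we need a known estimate near the natural exponent, see Iwaniec and Sbordone \cite{IS}. We include a proof by the Lipschitz truncation method of Lewis \cite{L}.

\begin{lemma}\label{lem2.1}
Let $K$ be a bounded vector field, $w\in W^{1,p}(M)$ and $X=|\nabla w|^{p-2}\nabla w$. Assume $\int(X-K)\cdot\nabla\varphi\,d\mu=0$ for all $\varphi\in W^{1,p}(M)$. Then $\|X\|_{t}\leq c\|K\|_{t}$ for $t=\frac{p\pm\varepsilon}{p-1}$ and $0<\varepsilon\leq\varepsilon_{0}(M,g,p)$.
\end{lemma}

\begin{proof}
We may assume that $w$ is not constant. Let $H$ be the maximal function of $|\nabla w|$. For $\lambda>0$, the restriction of $w$ to $\{H\leq\lambda\}$ has a $c\lambda$-Lipschitz extension $w_{\lambda}$. Testing with $w_{\lambda}$ and with $w-w_{\lambda}$ gives
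\begin{equation}\label{trunc}
\int_{S}|\nabla w|^{p}\leq\int_{S}|K|H+c\lambda\int_{\{H>\lambda\}}\left(H^{p-1}+|K|\right)
\end{equation}
for $S=\{H\leq\lambda\}$ and for $S=\{H>\lambda\}$.

In the first case multiply by $\varepsilon\lambda^{-1-\varepsilon}$ and integrate over $(0,\infty)$:
\[
\int|\nabla w|^{p}H^{-\varepsilon}\leq c\int|K|H^{1-\varepsilon}+c\varepsilon\int H^{p-\varepsilon}.
\]
By the maximal theorem in $L^{p-\varepsilon}$ and H\"older's inequality, the left side is at least $c^{-1}\int H^{p-\varepsilon}$. For small $\varepsilon$ we absorb the last term and get $\int H^{p-\varepsilon}\leq c\int|K|^{(p-\varepsilon)/(p-1)}$.

In the second case multiply by $\varepsilon\lambda^{\varepsilon-1}$ and integrate over $(0,N)$. With $H_{N}=\min(H,N)$,
\[
\int|\nabla w|^{p}H_{N}^{\varepsilon}\leq c\int|K|HH_{N}^{\varepsilon}+c\varepsilon\int H^{p}H_{N}^{\varepsilon}.
\]
The maximal theorem gives $\int_{\{H>\lambda\}}H^{p}\leq c\int_{\{H>\lambda/2\}}|\nabla w|^{p}$, so the left side is at least $c^{-1}\int H^{p}H_{N}^{\varepsilon}$. Absorption and Young's inequality yield $\int H^{p}H_{N}^{\varepsilon}\leq c\int|K|^{(p+\varepsilon)/(p-1)}$. Let $N\to\infty$.
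\end{proof}

\begin{lemma}\label{lem2.2}
For each $x$ and $r$ there is $X$ such that $\int X\cdot F\,d\mu=\int K_{x,r}\cdot F\,d\mu$ for all admissible $F$, and
\begin{equation}\label{Xb}
\|X\|_{q}^{q}=\Lambda(x,r)+O(1),\qquad \int_M|X|^{q-1}d\mu\leq c,\qquad \|X\|_{t}\leq c(t)\,r^{\frac nt-\frac nq}
\end{equation}
for all $t>q$ close to $q$. For even $m$ one can take $X=K_{x,r}$.
\end{lemma}

\begin{proof}
Let $m$ be even and $X=K_{x,r}$. The last two bounds follow from \eqref{Kr}, and clearly $\Lambda\leq\|X\|_{q}^{q}$. Let $f$ be $|X|^{q-2}X$ minus its average, which is bounded. Since $X_{M}=0$ and $\|X\|_1\leq c$, we have $\int Xf=\|X\|_{q}^{q}$ and $\|f\|_{p}^{p}\leq\|X\|_{q}^{q}+c$. Hence \eqref{young} gives $\Lambda\geq\|X\|_{q}^{q}-c$.

For odd $m$, let $w$ minimize $\frac1p\|\nabla w\|_{p}^{p}-\int K_{x,r}\cdot\nabla w\,d\mu$ and put $X=|\nabla w|^{p-2}\nabla w$. The required identity is the Euler-Lagrange equation. H\"older's inequality, with equality for multiples of $\nabla w$, shows that $\Lambda=\|X\|_{q}^{q}$. The other bounds follow from Lemma \ref{lem2.1} and \eqref{Kr}.
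\end{proof}

The next statement resembles Maz'ya's capacitary criteria \cite{Ma}, but it involves only balls. The level set estimate in its proof adapts the Adams-Garsia argument \cite[Lemma 1]{A}.

\begin{proposition}\label{prop2.1}
Let $\alpha$ be an increasing bi-Lipschitz map of $[0,\infty)$ onto itself. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda(x,e^{-s/n})\leq\alpha(s)+c$ for all $x\in M$ and $s\geq0$.
\item[(ii)] For every $\kappa\geq0$ and every admissible $F$ with $\|F\|_{p}\leq1$, the function $v=|\G^{k}(f-f_{M})|+\kappa\|F\|_{1}$ satisfies $\int_{M}\exp(\alpha^{-1}(v^{q}))\,d\mu\leq c(\kappa)$.
\item[(iii)] Condition \eqref{norm} implies $\int_{M}\exp(\alpha^{-1}(|u|^{q}))\,d\mu\leq c(\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u_{E}=0$, then $|u_{M}|\leq\delta^{-1}\|u-u_{M}\|_{1}\leq c\delta^{-1}\|\nabla^{m}u\|_{1}$. So (ii) implies (iii).

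Assume (iii), only for $E=M$. Then $\mu\{|u|^{q}>\alpha(s)+\lambda\}\leq ce^{-s-\lambda/c}$ for $\lambda\geq0$. Integrating in $\lambda$, we see that the average of $|u|^{q}$ over $B(x,e^{-s/n})$ is at most $\alpha(s)+c$. This gives (i).

Now assume (i). Let $s\geq s_{0}$, where $s_0\geq0$ is fixed with $e^{-s_{0}}<\mu(M)$, and put $r=e^{-s/n}$. By \eqref{rep}, \eqref{Kr} and Lemma \ref{lem2.2}, for a.e.\ $x$
\begin{equation}\label{split}
v(x)\leq\int_{M}Z|F|\,d\mu+c\int_{B(x,r)}d^{m-n}|F|\,d\mu,\qquad Z=|X|+Z_{1}+\kappa .
\end{equation}
Fix $t>q$ close to $q$ and define $t_{1}$ by $\frac{q-1}{t}+\frac{1}{t_{1}}=1$. Then $t_1$ is close to $q$, so $\|Z_{1}\|_{t_{1}}\leq cr^{n/t_{1}-n/q}$, and \eqref{Xb} gives $\int|X|^{q-1}Z_{1}\leq c$. Also $\|Z_{1}\|_{q}\leq c$. Using \eqref{Xb} again, we find $c_0\geq1$ with
\[
\|Z\|_{q}^{q}\leq\ell:=\alpha(s)+c_{0},\qquad\int_{S}Z^{q}d\mu\leq c\quad\text{whenever }\mu(S)\leq r^{n}.
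\]

Let $S$ be a set of measure $r^{n}$ on which $|F|$ takes its largest values, and put $\eta=\int_{S}|F|^{p}$. Then $|F|\leq\eta^{1/p}r^{-m}$ outside $S$. The first integral in \eqref{split} is at most $\ell^{1/q}(1-\eta)^{1/p}+c\eta^{1/p}$. For $\tau\geq0$ and $r_{1}=re^{-\tau/n}$, the second is at most
\[
c\eta^{1/p}+c\tau^{1/q}\eta^{1/p}+\int_{B(x,r_{1})\cap S}d^{m-n}|F|\,d\mu .
\]
As a function of $x$, the last term has $L^{p}$ norm at most $cr_{1}^{m}\eta^{1/p}$. It is therefore at most $c\eta^{1/p}$ outside a set of measure $r_{1}^{n}$. Let $\phi(s)=v^{*}(e^{-s})$, where $v^{*}$ is the decreasing rearrangement. We have shown that
\begin{equation}\label{two}
\phi(s+\tau)\leq\ell^{1/q}(1-\eta)^{1/p}+c(1+\tau)^{1/q}\eta^{1/p}\qquad(\tau\geq0).
\end{equation}
For $\tau=0$, H\"older's inequality gives $\phi(s)^{q}\leq\alpha(s)+c$.

For $\lambda\geq1$ let $D_{\lambda}=\{s\geq s_{0}:\phi(s)^{q}\geq\alpha(s)-\lambda\}$. We claim that $|D_{\lambda}|\leq c\lambda$. Suppose $s,s+\tau\in D_{\lambda}$ and $s\geq c_{1}\lambda$, with $c_{1}$ large. Taking $\tau=0$ in \eqref{two} and multiplying by $\ell^{1/p}$, we get
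\[
\ell-c\lambda\leq\ell^{1/p}\phi(s)\leq\ell-\frac{\ell\eta}{p}+c(\ell\eta)^{1/p}.
\]
Hence $\ell\eta\leq c\lambda$. Insert this in \eqref{two} and take the $q$-th power:
\[
\alpha(s+\tau)-\lambda\leq\ell+c(1+\tau)^{1/q}\lambda^{1/p}+c(1+\tau)(\lambda/\ell)^{q/p}.
\]
The left side is at least $\ell+\tau/c-c\lambda$. If $c_{1}$ is large, the last term can be absorbed, and $\tau\leq c\lambda$ follows. This proves the claim.

Finally, $\alpha^{-1}(\phi(s)^q)-s$ is bounded above, and it is at most $-\lambda/c$ outside $D_\lambda$. Thus
\[
\int_{M}e^{\alpha^{-1}(v^{q})}d\mu\leq c+\int_{s_{0}}^{\infty}e^{\alpha^{-1}(\phi(s)^{q})-s}ds\leq c+c\sum_{j\geq1}e^{-j/c}|D_{j}|\leq c .\qedhere
\]
\end{proof}

In particular, the sharp inequality of order $m$ is equivalent to
\begin{equation}\label{test}
\sup_{x,r}\Big(a_{m,n}\Lambda(x,r)-n\log\frac1r\Big)<\infty .
\end{equation}

\section{Expansion of the largest average}\label{sec3}

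\begin{proposition}\label{prop3.1}
Let $y\in B_{R}$ be $L$-bi-Lipschitz coordinates centered at $x\in M$. Write $g=I+h$ in these coordinates, define $T(x,r)$ by \eqref{defT}, and put
\[
Q(x,r)=\int_{r<|y|<R}\frac{|h|^{2}}{|y|^{n}}\,dy .
\]
Then for $0<r<\min(R,1)$,
\begin{equation}\label{expansion}
\Big|a_{m,n}\Lambda(x,r)-n\log\frac1r-\frac{nm}{2(n-m)}T(x,r)\Big|\leq c\,(1+Q(x,r)).
\end{equation}
The constant depends on $x$ and on the coordinates only through $L$ and $R$.
\end{proposition}

The norm $\|\nabla^{m}u\|_{p}$ does not change when $g$ is multiplied by a constant. After rescaling $g$ and $y$, we may thus assume $R=2$. We may also assume that $r$ is small. Choose $\rho=2^{-N}$ comparable to $r$ with $B(x,r)\subset B_{\rho}$. Put
\[
\Omega=\{\rho\leq|y|<1\},\quad d\nu=\frac{dy}{|y|^{n}},\quad T_{1}=\int_{\Omega}h(\theta,\theta)\,d\nu,\quad T_{2}=\frac12\int_{\Omega}\tr h\,d\nu .
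\]
We write $\simeq$ for equality up to $O(1+Q)$, where $Q=Q(x,r)$. Since $\nu(\Omega)=\Sn\log\frac1r+O(1)$ and $nT_{1}-2T_{2}=\Sn T(x,r)+O(1)$, the proposition amounts to
\begin{equation}\label{goal}
\beta_{m}^{-q}\Lambda(x,r)\simeq\nu(\Omega)+\frac{qm}{2}T_{1}-(q-1)T_{2}.
\end{equation}

Let $D$ and $\Delta_{e}$ be the Euclidean gradient and Laplacian. With $J=\sqrt{\det g}$ and $A=Jg^{-1}$ we have $d\mu=J\,dy$ and $\nabla u\cdot\nabla\varphi\,d\mu=ADu\cdot D\varphi\,dy$. Since $g$ and $g^{-1}$ are bounded,
\begin{equation}\label{taylor}
J=1+\tfrac12\tr h+O(|h|^{2}),\qquad A=(1+\tfrac12\tr h)I-h+O(|h|^{2}).
\end{equation}

Let $\psi_{0}=1_{B(x,r)}/\mu(B(x,r))$ and $\psi_{j}=\G^{j}\psi_{0}$. If $f_M=0$ and $u=\G^{k}f$, then
\begin{equation}\label{avg}
u_{B(x,r)}=\int_{M}f\psi_{k}\,d\mu .
\end{equation}
For $1\leq j\leq k$ we have $|\psi_{j}|\leq c(r+d)^{2j-n}$. We compare $\psi_{j}$ with the Riesz kernel $U_{j}=\beta_{2j}|y|^{2j-n}$. It satisfies $-\Delta_{e}U_{j}=U_{j-1}$, where $U_{0}$ is the Dirac mass. Write
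\[
\psi_{j}=(1+\xi_{j})U_{j}\quad\text{on }\Omega,
\]
so that $|\xi_{j}|\leq c$, and put $\xi_{0}=0$. The next two lemmas have content only when $m\geq2$.

\begin{lemma}\label{lem3.1}
For $1\leq j\leq k$, $\int_{\Omega}\left(\xi_{j}^{2}+|y|^{2}|D\xi_{j}|^{2}\right)d\nu\leq c(1+Q)$.
\end{lemma}

\begin{proof}
We use induction on $j$. Take $\widetilde U\in C_{c}^{\infty}(B_{2})$ equal to $U_{j}$ on $\Omega$, with $|D^{i}\widetilde U|\leq c(\rho+|y|)^{2j-n-i}$ for $i\leq2$. Then $w=\psi_{j}-\widetilde U$ has $|w_M|\leq c$, and for $\varphi\in W^{1,2}(M)$
\begin{equation}\label{weq}
\int_{M}\nabla w\cdot\nabla\varphi\,d\mu=\int_{M}\zeta\varphi\,d\mu+\int_{B_{2}}V\cdot D\varphi\,dy,
\end{equation}
where $\zeta=\psi_{j-1}-(\psi_{j-1})_{M}+J^{-1}\Delta_{e}\widetilde U$ and $V=(I-A)D\widetilde U$.

Put $s_{l}=2^{-l}$ and divide $M$ into the sets
\[
P_{0}=M\setminus B_{1},\qquad P_{l}=\{s_{l}\leq|y|<2s_{l}\}\quad(1\leq l\leq N),\qquad P_{N+1}=B_{\rho}.
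\]
Let $[f]_{l}$ be the square root of the average of $|f|^{2}$ over $P_{l}$. Set $e_{0}=e_{N+1}=1$, and $e_{l}=[h]_{l}+[\xi_{j-1}]_{l}+s_{l}$ for $1\leq l\leq N$. By induction $\sum e_{l}^{2}\leq c(1+Q)$. Moreover
\begin{equation}\label{data}
[V]_{l}+s_{l}[\zeta]_{l}\leq c\,e_{l}s_{l}^{2j-1-n}.
\end{equation}
For $j=1$ we have in addition
\begin{equation}\label{data1}
|\zeta|\leq c\ \text{ outside }B_{\rho},\qquad\Big|\int_{B_{\rho}}\zeta\,d\mu\Big|\leq c\rho^{n}.
\end{equation}

Fix $1\leq i\leq N$. Let $\vartheta$ be supported in $P_{i}$ with $[\vartheta]_{i}=s_{i}^{-2j}$, so that $\|\vartheta\|_{1}\leq cs_{i}^{n-2j}$. For $\varphi=\G\vartheta$ we have
\begin{equation}\label{outer}
[\varphi]_{l}+s_{l}[\nabla\varphi]_{l}\leq c\,s_{i}^{n-2j}s_{l}^{2-n}\qquad(l\leq i+1).
\end{equation}
For $|l-i|\leq1$ this follows from the energy estimate $\|\varphi\|_{\frac{2n}{n-2}}+\|\nabla\varphi\|_{2}\leq c\|\vartheta\|_{\frac{2n}{n+2}}$. For $l\leq i-2$ it follows from \eqref{green} and Caccioppoli's inequality, because $\Delta\varphi=\vartheta_{M}$ outside $P_{i}$. The same two facts give, for $l\geq i+2$,
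\begin{equation}\label{inner}
\sup_{B_{3s_{l}}}|\varphi|\leq c\,s_{i}^{2-2j},\qquad \osc_{B_{3s_{l}}}\varphi+s_{l}[\nabla\varphi]_{l}\leq c\,(s_{l}/s_{i})^{\gamma}s_{i}^{2-2j}.
\end{equation}

By \eqref{data}, the set $P_{l}$ contributes at most $ce_{l}s_{l}^{2j-2}([\varphi]_{l}+s_{l}[\nabla\varphi]_{l})$ to the right side of \eqref{weq}. This is at most $ce_{l}(s_{i}/s_{l})^{n-2j}$ if $l\leq i+1$, and at most $ce_{l}(s_{l}/s_{i})^{2j-2}$ if $l\geq i+2$. When $j=1$ and $l\geq i+2$, we estimate the $\zeta$ term by \eqref{data1} instead, and \eqref{inner} improves the bound to $ce_{l}(s_{l}/s_{i})^{\gamma}$. The left side of \eqref{weq} equals $\int w\vartheta\,d\mu+O(s_{i}^{n-2j})$. Since $n-2j\geq1$, taking the supremum over $\vartheta$ gives
\[
[\xi_{j}]_{i}\leq c\sum_{l=0}^{N+1}2^{-\gamma|i-l|}e_{l}.
\]
Hence $\sum_{i}[\xi_{j}]_{i}^{2}\leq c(1+Q)$. Caccioppoli's inequality for \eqref{weq} gives
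\[
s_{i}[Dw]_{i}\leq c\sum_{|l-i|\leq1}\left([w]_{l}+e_{l}s_{l}^{2j-n}\right).
\]
As $[w]_l\leq cs_l^{2j-n}$ for $l=0$ and $l=N+1$, the bound for $D\xi_j$ follows.
\end{proof}

For $0\leq j\leq k$ and $\rho<s<1$, consider the masses
\[
\Phi_{j}(s)=\int_{B_{s}}\psi_{j}\,d\mu,\qquad\Phi_{j}^{0}(s)=\int_{B_{s}}U_{j}=\Sn\beta_{2j+1}s^{2j},
\]
and put
\[
I_{j}=\Sn\int_{\rho}^{1}\Big(\frac{\Phi_{j}(s)}{\Phi_{j}^{0}(s)}-1\Big)\frac{ds}{s}.
\]
Note that $I_{0}=0$.

\begin{lemma}\label{lem3.2}
For $1\leq j\leq k$, $I_{j}\simeq jT_{1}$ and $\int_{\Omega}\xi_{j}\,d\nu\simeq jT_{1}-T_{2}$.
\end{lemma}

\begin{proof}
The ball $B_\rho$ contributes $O(\rho^{2j})$ to $\Phi_j$ and to $\Phi_j^0$. By Fubini's theorem, \eqref{taylor} and Lemma \ref{lem3.1},
\begin{equation}\label{rec1}
I_{j}=\int_{\Omega}\big(J(1+\xi_{j})-1\big)(1-|y|^{2j})\,d\nu+O(1)\simeq\int_{\Omega}\xi_{j}\,d\nu+T_{2}.
\end{equation}
Next test $-\Delta\psi_{j}=\psi_{j-1}-(\psi_{j-1})_{M}$ with the function
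\[
\varphi(y)=\int_{\max(|y|,\rho)}^{1}\frac{\Sn}{\Phi_{j-1}^{0}(s)}\frac{ds}{s}
\]
on $B_{1}$, extended by zero. We have $|\varphi_M|\leq c$ and $DU_{j}=-\Sn^{-1}|y|^{1-n}\Phi_{j-1}^{0}(|y|)\theta$. The result is
\[
\int_{\Omega}A\theta\cdot\Big((1+\xi_{j})\theta-\frac{|y|}{n-2j}D\xi_{j}\Big)d\nu=\nu(\Omega)+I_{j-1}+O(1).
\]
Radial integration shows $\int_{\Omega}y\cdot D\xi_{j}\,d\nu=O(1)$, because $\xi_{j}$ is bounded. By Lemma \ref{lem3.1}, the integrals of $|h||\xi_j|$ and $|h||y||D\xi_j|$ are $O(1+Q)$. So \eqref{taylor} gives
\begin{equation}\label{rec2}
\int_{\Omega}\xi_{j}\,d\nu\simeq I_{j-1}+T_{1}-T_{2}.
\end{equation}
The lemma follows from \eqref{rec1}, \eqref{rec2} and $I_0=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop3.1} for even $m$}
Here $K_{x,r}=\psi_{k}$. Since $\xi_{k}$ is bounded, $|1+\xi_{k}|^{q}=1+q\xi_{k}+O(\xi_{k}^{2})$. Lemmas \ref{lem2.2}, \ref{lem3.1} and \ref{lem3.2} give
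\[
\beta_{m}^{-q}\Lambda(x,r)=\int_{\Omega}|1+\xi_{k}|^{q}J\,d\nu+O(1)\simeq\nu(\Omega)+q(kT_{1}-T_{2})+T_{2}.
\]
This is \eqref{goal}.

\subsection{Proof of Proposition \ref{prop3.1} for odd $m$}
For the lower bound, take $f=\beta_{m}^{q-1}\int_{\max(|y|,\rho)}^{1}s^{-m}ds$ on $B_{1}$ and $f=0$ elsewhere. Then $|f_{M}|\leq c$, and
\begin{align*}
\int_{M}f\psi_{k}\,d\mu&=\beta_{m}^{q}(\nu(\Omega)+I_{k})\simeq\beta_{m}^{q}(\nu(\Omega)+kT_{1}),\\
\|\nabla f\|_{p}^{p}&=\beta_{m}^{q}\int_{\Omega}g^{-1}(\theta,\theta)^{p/2}J\,d\nu\simeq\beta_{m}^{q}\Big(\nu(\Omega)-\frac p2T_{1}+T_{2}\Big).
\end{align*}
Apply \eqref{young} and \eqref{avg} to $u=\G^{k}(f-f_{M})$. Since $(q-1)p=q$, this gives the lower bound in \eqref{goal}.

For the upper bound, let $\widetilde\psi=J\psi_{k}1_{B_{1}}$ and define a Euclidean vector field by
\[
X(y)=-\frac{1}{\Sn}\int\frac{y-z}{|y-z|^{n}}\,\widetilde\psi(z)\,dz .
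\]
Then $-\operatorname{div}X=\widetilde\psi$ and $|X|\leq c(\rho+|y|)^{m-n}$. Let $f\in W^{1,p}(M)$ with $f_{M}=0$. Test this equation with $\chi f$, where $\chi\in C_c^\infty(B_2)$, $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. With the Poincar\'e inequality in $L^{1}$ we obtain
\[
\Big|\int_{M}f\psi_{k}\,d\mu\Big|\leq\int_{B_{2}}|X\cdot Df|\,dy+c\|f\|_{1}\leq\int_{M}\big(1_{B_{2}}J^{-1}|X|_{g}+c\big)|\nabla f|\,d\mu .
\]
On $\Omega$ write $X=-\beta_{m}|y|^{m-n}(\theta+Y)$, so that $|Y|\leq c$. Since $\int_{B_2}|X|^{q-1}\leq c$, H\"older's inequality gives
\begin{equation}\label{upper}
\beta_{m}^{-q}\Lambda(x,r)\leq\int_{\Omega}|\theta+Y|_{g}^{q}J^{1-q}\,d\nu+c .
\end{equation}
The integrand equals
\[
1+q\,Y\cdot\theta+\frac q2h(\theta,\theta)-\frac{q-1}{2}\tr h+O(|Y|^{2}+|h|^{2}).
\]
The divergence theorem on the balls $B_{s}$ shows that $\int_{\Omega}Y\cdot\theta\,d\nu=I_{k}\simeq kT_{1}$. It remains to prove
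\begin{equation}\label{Y}
\int_{\Omega}|Y|^{2}d\nu\leq c(1+Q).
\end{equation}

If $m=1$, then $\widetilde\psi$ is a probability density supported in $B_{\rho}$. Hence $|Y|\leq c\rho/|y|$, and \eqref{Y} holds. If $m\geq3$, replacing $\widetilde\psi$ by $U_{k}$ in the definition of $X$ produces $-\beta_{m}|y|^{m-n}\theta$. Subtracting, we get
\[
|Y(y)|\leq c\int_{\Omega}\frac{|y|^{n-m}|z|^{m-1}}{|y-z|^{n-1}}\big(|\xi_{k}|+|h|\big)(z)\,d\nu(z)+c\Big(\frac{\rho}{|y|}+|y|\Big),
\]
where the last term accounts for $z\notin\Omega$. Because $1<m<n$, the kernel has bounded $\nu$-integral in each variable. Schur's test and Lemma \ref{lem3.1} give \eqref{Y}. The proof of Proposition \ref{prop3.1} is complete. \qed

\section{Dini and square Dini metrics}\label{sec4}

To use mean oscillation, we normalize the metric separately at each scale.

\begin{lemma}\label{lem4.1}
Assume $\sup_{x}o(x,s)\to0$ as $s\to0$. Then for all $x\in M$ and $0<r\leq1$,
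\[
\Big|a_{m,n}\Lambda(x,r)-n\log\frac1r\Big|\leq c+c\int_{r}^{1}o(x,s)\frac{ds}{s}.
\]
\end{lemma}

\begin{proof}
Translate the chart so that $x=0$. Fix $\chi\in C_{c}^{\infty}(B_{1})$ with $\chi\geq0$ and $\int\chi=1$. Let $P(s)$ be the positive square root of $\int\chi(z)g(sz)\,dz$. Then
\[
|sP'(s)|+\frac{1}{|B_{s}|}\int_{B_{s}}|g-P(s)^{2}|\,dz\leq c\,o(x,s).
\]
Put $y=P(|z|)z$. For $0<|z'|\leq|z|\leq R_{0}$,
\[
|(P(|z|)-P(|z'|))z'|\leq\varepsilon|z'|\log\frac{|z|}{|z'|}\leq\varepsilon|z-z'|,
\]
where $\varepsilon\to0$ as $R_{0}\to0$, uniformly in $x$. So for small $R_{0}$ the map $z\mapsto y$ is uniformly bi-Lipschitz on $B_{R_0}$, and its image contains a fixed ball $B_{R}$. In the coordinates $y$,
\[
|h(y)|\leq c\,|g(z)-P(|z|)^{2}|+c\,o(x,|z|).
\]
The integral of the right side over $s/2<|z|<s$ against $|z|^{-n}dz$ is at most $c\,o(x,s)$. Since $h$ is bounded,
\[
|T(x,r)|+Q(x,r)\leq c\int_{r<|y|<R}\frac{|h|}{|y|^{n}}\,dy\leq c+c\int_{r}^{1}o(x,s)\frac{ds}{s}.
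\]
Now apply Proposition \ref{prop3.1}.
\end{proof}

In the counterexamples below we take $g_{0}$ Euclidean in one smooth chart $B_{2}$ and change it only there. The other charts are smooth and stay away from the origin of this one.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Write $a=a_{m,n}$. By concavity, $W(\lambda t)\leq\max(\lambda,1)W(t)$ for $\lambda>0$.

(1) By Lemma \ref{lem4.1}, condition (i) of Proposition \ref{prop2.1} holds with $\alpha(s)=(s+c_{1}W(s))/a$ for some $c_1$. This function is bi-Lipschitz, and
\[
\alpha^{-1}(t)\geq at-c_{1}W(at)\geq at-bW(t)
\]
for some $b$. Hence (iii) gives \eqref{loss}.

(2) We use a variant of Hang's example \cite[Remark 1.2]{H}. Let $g=I+\omega(|y|)\,\theta\otimes\theta$ on $B_{1}$, with the perturbation cut off inside $B_2$. The concavity of $\omega$ implies $g\in C^{\omega}$. With $R=1$,
\[
T(0,r)=(n-1)\int_{r}^{1}\frac{\omega(s)}{s}ds\to\infty,\qquad Q(0,r)=o(T(0,r))\qquad(r\to0).
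\]
Proposition \ref{prop3.1} gives $a\Lambda(0,e^{-s/n})\geq s+c_{2}W(s)-c$ with $c_{2}>0$.

Suppose \eqref{loss} holds with $b\,\omega(1)\leq a/2$. The inverse $\alpha$ of $t\mapsto at-bW(t)$ is bi-Lipschitz, and $a\alpha(s)\leq s+bW(2s/a)$. By Proposition \ref{prop2.1}, $c_{2}W(s)\leq b\max(2/a,1)W(s)+c$ for all $s$. Since $W$ is unbounded, this is impossible for small $b$.
\end{proof}

\begin{example}\label{ex4.1}
If $Dg$ belongs to the Lorentz space $L^{n,1}$, the sharp inequality holds in every order. Indeed $o(x,s)\leq cs^{1-n}\int_{x+B_s}|Dg|$, which tends to zero uniformly, and
\[
\int_{0}^{1}o(x,s)\frac{ds}{s}\leq c\int_{B_2}\frac{|Dg(z)|}{|z-x|^{n-1}}\,dz\leq c\|Dg\|_{L^{n,1}} .
\]
So Lemma \ref{lem4.1} gives \eqref{test}. The index $1$ is optimal. If $\omega(s)=1/\log\frac1s$ near $0$, the metric in the proof of Theorem \ref{thm1.1}(2) has $Dg\in L^{n,t}$ for every $t>1$.
\end{example}

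\begin{proof}[Proof of Theorem \ref{thm1.2}(1)]
The coordinates in \eqref{defT} are uniformly bi-Lipschitz, and in them $|h(y)|\leq c\,\omega(|y|)$. Hence $Q$ is bounded. By Proposition \ref{prop3.1}, \eqref{crit} is equivalent to \eqref{test}.
\end{proof}

Theorem \ref{thm1.2}(2) follows from the next three examples. Suppose $\omega$ is not square Dini. Let $\epsilon(t)$ be a mollification of $\omega(e^{-t})$, cut off so that it vanishes for $t\leq1$. Put $\sigma(t)=\epsilon_{0}\,\epsilon(t)\sin t$ with $\epsilon_{0}>0$ small. For large $t$, the function $\epsilon$ is monotone and comparable to $\omega(e^{-t})$, and $\epsilon'$ is square integrable. Therefore
\begin{equation}\label{sigma}
\begin{gathered}
|\sigma|+|\sigma'|+|\sigma''|\leq c\,\epsilon_{0}\,\omega(e^{-t}),\\
\sup_{t}\Big|\int_{0}^{t}\sigma\Big|<\infty,\qquad\int_{0}^{\infty}\sigma^{2}=\int_{0}^{\infty}(\sigma')^{2}=\infty .
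\end{gathered}
\end{equation}
As functions of $y$, $\sigma$ and $\sigma'$ are evaluated at $t=\log(1/|y|)$, and we write $t_{r}=\log(1/r)$. Each metric below equals $g_{0}$ outside $B_{1}$ and satisfies $|g-I|+|y||Dg|\leq c\,\omega(|y|)$ in $B_1$. So it belongs to $C^{\omega}$.

\begin{example}[Condition \eqref{crit} is not necessary]\label{ex4.2}
Let $g$ be the pullback of $g_{0}$ by the $C^{1}$ diffeomorphism $y\mapsto(1+\sigma)y$. It is isometric to a smooth metric, so the sharp inequality holds in every order. Its radial eigenvalue is $(1+\sigma-\sigma')^{2}$, and the other eigenvalues are $(1+\sigma)^{2}$. Hence
\[
T(0,r)=(n-1)\int_{0}^{t_{r}}\big((\sigma')^{2}-2(1+\sigma)\sigma'\big)\,dt+O(1)\to\infty .
\]
\end{example}

\begin{example}[Condition \eqref{crit} is not sufficient]\label{ex4.3}
Let $g=I+\sigma\,(I-\theta\otimes\theta)$. We first check that $T$ is bounded. This is clear in the charts where $g$ is smooth. For $x\in B_{1}$ and $P=g(x)^{1/2}$, which is close to $I$,
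\[
T(x,r)=\int_{r<|P(z-x)|<R}\ \sum_{i,j}k_{P}^{ij}(z-x)\,g_{ij}(z)\,dz .
\]
The kernel $k_{P}$ is homogeneous of degree $-n$, uniformly smooth away from $0$, and has zero integral over the shells $\{r_1<|Pz|<r_2\}$. Since $|Dg(z)|\leq c/|z|$, the part $|P(z-x)|<4|x|$ contributes $O(1)$. In the remaining part we may replace $g$ by $g-I$, then $k_{P}(z-x)$ by $k_{P}(z)$, and the shell by $\{\max(r,4|x|)<|z|<R\}$, with total error $O(1)$. What is left is a bounded multiple of the integral of $\sigma$ over an interval. This is bounded by \eqref{sigma}.

Now let $m=1$. Put $u=\int_{0}^{\min(t,t_{r})}(1+\sigma)^{-1/2}$ on $B_{1}$ and $u=0$ elsewhere, and let $\ell$ be the value of $u$ on $B_{r}$. Then $\|\nabla u\|_{n}^{n}=\Sn\ell$ and $|u_{M}|\leq c$. For small $r$,
\[
a_{1,n}\Lambda(0,r)\geq n\ell-c\geq nt_{r}+c^{-1}\int_{0}^{t_{r}}\sigma^{2}\,dt-c .
\]
So \eqref{test} fails. If the same construction is made with a square Dini modulus, $T$ is again bounded, and the sharp inequality holds by Theorem \ref{thm1.2}(1).
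\end{example}

\begin{example}[Dependence on the order]\label{ex4.4}
Let $n\geq3$ and $g=\lambda^{2}g_{0}$, where
\[
\lambda^{2-n}=e^{\sigma}\Big(1+\frac{\sigma'}{n-2}\Big).
\]
The norm $\|\nabla u\|_{n}$ is the same for $g$ and $g_{0}$, and the two measures are comparable. So the sharp inequality of order $1$ follows from Proposition \ref{prop2.1}(ii) for $g_{0}$.

Take $m=2$ and $x=0$. By the choice of $\lambda$, the function $e^{\sigma}U_{1}$ has inward $g$-flux $1$ through every sphere $|y|=s$. On $r\leq|y|\leq1$ it thus agrees with a radial solution $v$ of $-\Delta v=\psi_{0}$ in $B_{1}$. The difference $\psi_{1}-v$ has bounded Laplacian and bounded boundary values, so it is bounded. By Lemma \ref{lem2.2},
\begin{align*}
a_{2,n}\Lambda(0,r)&\geq a_{2,n}\int_{r<|y|<1}(e^{\sigma}U_{1})^{q}\lambda^{n}dy-c\\
&=n\int_{0}^{t_{r}}\Big(1+\frac{\sigma'}{n-2}\Big)^{-q}dt-c\geq nt_{r}+c^{-1}\int_{0}^{t_{r}}(\sigma')^{2}dt-c .
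\end{align*}
So \eqref{test} fails in order $2$. This completes the proof of Theorem \ref{thm1.2}.
\end{example}

\begin{remark}\label{rmk4.1}
The opposite situation cannot occur: for every metric considered here, the sharp inequality of order $2$ implies that of order $1$. Write $\Lambda_m$ to show the order. By \eqref{green}, $v=\psi_{1}+c_0\geq1$ for a fixed $c_0$. Testing the equation of $\psi_1$ with $\log v$ gives $\int|\nabla v|^{2}/v\leq(n-2)\log\frac1r+c$. Lemma \ref{lem2.2} gives $\int v^{n/(n-2)}\leq\Lambda_{2}+c$. Since $u_{B(x,r)}-u_{M}=\int\nabla u\cdot\nabla v\,d\mu$,
\[
\Lambda_{1}\leq\int|\nabla v|^{\frac{n}{n-1}}\leq\Big(\int\frac{|\nabla v|^{2}}{v}\Big)^{\frac{n}{2(n-1)}}\Big(\int v^{\frac{n}{n-2}}\Big)^{\frac{n-2}{2(n-1)}}.
\]
If \eqref{test} holds for $m=2$, the right side is at most $\Sn^{-1/(n-1)}\log\frac1r+c$. This is \eqref{test} for $m=1$.
\end{remark}

\section{Manifolds with nonempty boundary}\label{sec5}

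Let $M$ be a compact connected $C^{1}$ manifold with boundary, and let $g\in C^{\omega}$ in an atlas of balls and half balls. Denote by $\G_{N}$ and $\G_{D}$ the Neumann and Dirichlet Green operators. Because Proposition \ref{prop3.1} allows discontinuous metrics and bi-Lipschitz coordinates, we can simply double $M$.

\begin{theorem}\label{thm5.1}
Let $1\leq m<n$. There is $b\geq0$, with $b=0$ if $\omega$ is Dini, such that the following hold.
\begin{enumerate}
\item Let $u=\text{\rm const}+\G_{N}^{k}f$ with $f_{M}=0$, where $f\in L^{p}$ for even $m$ and $f\in W^{1,p}$ for odd $m$. Then \eqref{norm} implies
\[
\int_{M}\exp\left(2^{-\frac{m}{n-m}}a_{m,n}|u|^{q}-bW(|u|^{q})\right)d\mu\leq c(\delta).
\]
\item Let $u=\G_{D}^{k}f$, where $f\in L^{p}$ for even $m$ and $f\in W_{0}^{1,p}$ for odd $m$. If $\|\nabla^{m}u\|_{p}\leq1$, then
\[
\int_{M}\exp\left(a_{m,n}|u|^{q}-bW(|u|^{q})\right)d\mu\leq c .
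\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\widehat M$ be the double of $M$ with the reflected metric, and let $y\mapsto\bar y$ be the reflection. For $x$ in a boundary chart, choose a linear change of variable that preserves the half space and gives $g(x)=I$. Extend the coordinates to $\widehat M$ by Euclidean reflection. They are uniformly bi-Lipschitz near $x$. For $y$ in the lower half space we have $|\bar y-x|\leq|y-x|$ and $|g(y)-I|=|g(\bar y)-I|$. Hence $|g(y)-I|\leq c\,\omega(|y-x|)$ on a full ball of fixed radius about $x$. The same holds in interior charts, and by symmetry in the other half of $\widehat M$. By Proposition \ref{prop3.1}, the conditions of Proposition \ref{prop2.1} hold on $\widehat M$ with $\alpha(s)=(s+cW(s))/a_{m,n}$.

In case (1), the even extension of $u$ belongs to $\W(\widehat M)$ and has $\|\nabla^{m}u\|_{p}\leq2^{1/p}$. Apply Proposition \ref{prop2.1}(iii) to $2^{-1/p}u$.

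In case (2), let $\widehat f$ be the extension of $|f|$ by zero, and let $G$ and $\G$ refer to $\widehat M$. For $n\geq3$, the Dirichlet Green function of $M$ is $G(x,y)-G(x,\bar y)$. It is nonnegative, and by \eqref{green} it is at most $G(x,y)+c$. We take $c$ so large that $G+c\geq0$ on $\widehat M$. Iterating, and using $\G1=0$, we obtain
\[
|u|\leq\big|\G^{k}(\widehat f-\widehat f_{\widehat M})\big|+c\|\widehat f\|_{1}.
\]
This also holds for $k=0$. For odd $m$ we have $\|\widehat f\|_{1}\leq c\|\nabla\widehat f\|_{1}$, since $\widehat f$ vanishes on half of $\widehat M$. Now apply Proposition \ref{prop2.1}(ii).
\end{proof}

For Dini metrics, part (1) with $m=1,2$ reaches the endpoints of \cite[Theorems 2.1 and 3.2]{H}. Part (2) removes the factor $2^{-2/(n-2)}$ from \cite[Theorem 3.3]{H}. On sufficiently regular Euclidean domains, part (1) with $m=1$ is due to Chang and Yang \cite{CY} and Cianchi \cite{C}, and part (2) to Tarsi \cite{T}.

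\end{document}
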